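\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Int}{\operatorname{int}}

\title[Tame self-affine tilings]{Tameness and nullness for self-affine tilings of a Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which primitive self-affine tilings of finite local complexity have a tame dynamical system. This happens exactly when the spectrum is pure point and the windows of the tiling have finitely many germs up to translation, and the system is then null. It follows that the scaling factor of a tame self-similar tiling is an integer or a quadratic unit. As examples, we show that the Tribonacci shift and the chair tiling are not tame.
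\end{abstract}

\maketitle

\section*{Introduction}

This article deals with tilings of $\R^d$ generated by a \textit{substitution}, a rule which expands each tile by a linear map and cuts the result into tiles again. Such a tiling is studied through its \textit{hull}, a compact space of tilings on which $\R^d$ acts by translation (Solomyak \cite{So}). The spectrum of this action measures the long range order of the tiling. It is pure point exactly when the tiles are located on \textit{model sets}, that is, when they can be selected from a lattice by means of \textit{windows} lying in an auxiliary group (Lee \cite{Lee}, Lee and Solomyak \cite{LeeSo}).

Topological dynamics provides two finer notions of order. A system is \textit{tame} when its Ellis enveloping semigroup contains no copy of $\beta\mathbb{N}$ (Glasner and Megrelishvili \cite{GlMe}), and \textit{null} when all its topological sequence entropies vanish. Null systems are tame, and the converse fails in general (Kerr and Li \cite{KeLi}). A minimal tame action of an Abelian group has pure point spectrum (Huang \cite{Hu}, Kerr and Li \cite{KeLi}, Glasner \cite{Gl}), and the window of a tame model set has a boundary of measure zero (Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO}). These necessary conditions hold for most of the classical substitution tilings, and leave open which of them are tame.

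Two families have been understood. Aujogue \cite{Auj} computed the Ellis semigroup of model sets with an almost canonical polytopal window, such as the Ammann--Beenker pattern, and found these systems to be tame. For one-dimensional substitutions of constant length, Fuhrmann, Kellendonk and Yassawi \cite{FKY} characterized tameness by the absence of two cycles through a common vertex in a certain graph. Gr\"oger and Krawczyk \cite{GrKr} then proved that tameness and nullness coincide in that family, and expressed both through amorphic complexity. To our knowledge no criterion was available for substitutions of non-constant length, whose windows are typically Rauzy fractals, or for substitutions in higher dimension.

We give such a criterion for all primitive self-affine tilings of finite local complexity, in every dimension. The system is tame if and only if it is null, if and only if its spectrum is pure point and its windows have only finitely many \textit{germs} up to translation. A polytope has one germ for each face, so the result says that a tame self-affine tiling must behave like the examples of \cite{Auj}. This is a strong restriction. If the expansion is a dilation by $\lambda$, it forces $\lambda$ to be an integer or a quadratic unit. In particular, no irreducible Pisot substitution on three letters or more is tame.

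\section*{The contents of the paper}

The guiding idea comes from \cite{Auj}. There a limit of translations is described by a point of the internal space together with a \textit{cone}, which records from which side this point is approached. The cones are finite in number, and they are multiplied and ordered by moving the apex of one cone slightly into another. We show that, for a self-affine tiling, a finite ordered family of cones is forced by tameness and is in turn sufficient for it.

Sections \ref{s:tilings} and \ref{s:tame} recall the objects. In Section \ref{s:internal} we construct, following Lee \cite{Lee}, the internal space $\mathsf{H}$ and the windows $W=(W_1,\dots,W_m)$ of a tiling with pure point spectrum. The expansion of the tiling induces a contracting automorphism $A$ of $\mathsf{H}$.

In Section \ref{s:links} we observe that $W$ shows a bounded number of local pictures at each scale. If there are too many germs, two points with different germs lie in copies of the same picture at infinitely many scales. Passing from one copy to the other gives a free binary choice at each of these scales, and this destroys tameness. The argument is a geometric counterpart of the two cycles of \cite{FKY}.

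Section \ref{s:cones} treats the case of finitely many germs. Each germ then extends to a cone, that is, a tuple of closed sets invariant under $A$. These cones need not be polyhedral. However, the operation of moving the apex still orders them, and an induction along this order bounds the number of patterns by a polynomial.

The main result, Theorem \ref{theo:main}, is stated in Section \ref{s:main}, where we also derive its geometric and arithmetic consequences. These are in the spirit of the theorems of Bowen \cite{Bo} and Cawley \cite{Ca} on smooth Markov partitions. Examples are given in Section \ref{s:examples}. Our theorem concerns tiling flows. It transfers to substitution subshifts in the constant length case and in the Pisot case, and we make no claim about other subshifts.

\section{Self-affine tilings and associated dynamical systems}\label{s:tilings}

\subsection{Substitutions and hulls}

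Let $\tau_1,\dots,\tau_m$ be labelled compact subsets of $\R^d$, each nonempty and equal to the closure of its interior. A \textit{tile of type $i$} is a translate $\tau_i+t$, and $t$ is its \textit{control point}. Let $Q$ be a linear map of $\R^d$ whose eigenvalues have modulus greater than $1$. Suppose that there are finite sets $D_{ij}\subset\R^d$ such that $Q\tau_j$ is the union of the tiles $\tau_i+\delta$, for $1\le i\le m$ and $\delta\in D_{ij}$, and that these tiles have disjoint interiors. The \textit{substitution} is
\[
\sigma(\tau_j+t):=\{\tau_i+Qt+\delta \mid 1\le i\le m,\ \delta\in D_{ij}\}.
\]
We write $D^n_{ij}$ for the corresponding sets of $\sigma^n$. The \textit{hull} $\X$ consists of the tilings of $\R^d$ whose finite patches all occur, up to translation, in some $\sigma^n(\tau_j)$.

\begin{de}
We call $\X$ a \textit{self-affine hull} if $\sigma$ is primitive (for some $n$ all the sets $D^n_{ij}$ are nonempty) and $\X$ has finite local complexity (there are finitely many patches of any bounded diameter, up to translation).
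\end{de}

Two tilings are close if they agree on a large ball about the origin after a small translation. With this topology $\X$ is compact and metrizable, and the action $T\mapsto T-t$ of $\R^d$ is minimal and uniquely ergodic \cite{So}. We denote by $B_R$ the closed ball of radius $R$ about the origin.

\subsection{A normalization}

Replacing $\sigma$ by a power does not change $\X$. We may thus assume that each $\sigma(\tau_j)$ has a tile $\tau_1+\delta_j$ lying in the interior of $Q\tau_j$. Translating each $\tau_j$ by a vector $c_j$ changes $\delta_j$ into $\delta_j+Qc_j-c_1$. As $Q$ and $Q-\mathrm{Id}$ are invertible, we may assume that all the $\delta_j$ vanish.

The patches $\sigma^n(\tau_1)$ then increase to a tiling $\T\in\X$ fixed by $\sigma$. Let $\Lambda_i$ be the set of control points of its tiles of type $i$. For every $n\ge 1$ we have
\begin{equation}\label{eq:lambda}
\Lambda_i=\bigcup_j\,(Q^n\Lambda_j+D^n_{ij}),\qquad 0\in\Lambda_1,\qquad Q\Lambda_j\subset\Lambda_1 .
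\end{equation}
The set of \textit{return vectors} is
\[
\Xi:=\bigcup_i\,(\Lambda_i-\Lambda_i).
\]
It is symmetric and relatively dense, and it depends only on $\X$. It is mapped into itself by $Q$, and also by the expansion of the substitution we started with. By \eqref{eq:lambda}, the sets $\Lambda_i$ and $\Lambda_i-\Lambda_j$ lie in $Q^{-1}\Xi$.

\section{Tame and null systems}\label{s:tame}

\subsection{Independence}

Let $X_0,X_1$ be disjoint closed subsets of $\X$. A set $F\subset\R^d$ is an \textit{independence set} for this pair if, for every finite $F'\subset F$ and every $\omega:F'\to\{0,1\}$, some $T\in\X$ satisfies $T-t\in X_{\omega(t)}$ for all $t\in F'$. We use the following characterizations, from \cite{KeLi}, as definitions.

\begin{de}
The system is \textit{tame} if no pair of disjoint closed sets has an infinite independence set. It is \textit{null} if for each such pair the independence sets have bounded cardinality.
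\end{de}

The same definitions apply to any group action. We need two known facts.

\begin{theo}\label{theo:known}
Let an Abelian group act on a compact metric space.
\begin{enumerate}
\item \cite{GlMe,KeLi} The action is tame if and only if its Ellis semigroup has at most the cardinality $\mathfrak{c}$ of the continuum.
\item \cite{Gl} If the action is minimal and tame, then it is uniquely ergodic and has pure point spectrum.
\end{enumerate}
\end{theo}

\subsection{Pattern growth}

Let $\X_0$ be the set of tilings in $\X$ with a control point at the origin. For a finite set $F\subset\R^d$, count the different patches formed by the tiles meeting $F+B_R$, as the tiling runs over $\X_0$. Let $p_R(N)$ be the supremum of this number over all $F$ with $N$ elements. We say that $\X$ has \textit{polynomial pattern growth} if each function $p_R$ is bounded by a polynomial.

\begin{lem}\label{lem:null}
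A self-affine hull with polynomial pattern growth is null.
\end{lem}

\begin{proof}
Let $X_0,X_1$ be disjoint and closed. By compactness there are $R,\varepsilon>0$ such that a tiling of $X_0$ and a tiling of $X_1$ never agree on $B_R$ after a translation shorter than $\varepsilon$. Choose $\rho$ such that $\X=\X_0-B_\rho$, and cover $B_\rho$ by $c$ sets of diameter less than $\varepsilon$.

Let $F$ be an independence set with $N$ elements. For each $\omega:F\to\{0,1\}$ choose a tiling $T_\omega-s_\omega$ realizing $\omega$, with $T_\omega\in\X_0$ and $s_\omega\in B_\rho$. Suppose that $s_\omega,s_{\omega'}$ lie in a common set of the cover, and that $T_\omega,T_{\omega'}$ agree on $F+B_{R+\rho}$. Then $\omega=\omega'$ by the choice of $R$ and $\varepsilon$. Hence $2^N\le c\,p_{R+\rho}(N)$, which bounds $N$.
\end{proof}

\section{The internal space of a self-affine tiling}\label{s:internal}

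In Sections \ref{s:internal} to \ref{s:cones}, $\X$ is a self-affine hull with pure point spectrum.

\subsection{The cut and project scheme}

The spectral hypothesis is used only through the following \textit{algebraic coincidence}.

\begin{theo}[\cite{Lee,LeeSo}]\label{theo:lee}
If a self-affine hull has pure point spectrum, then there are an integer $M\ge1$, a type $i$ and a point $\xi\in\Lambda_i$ such that $\xi+Q^M\Xi\subset\Lambda_i$.
\end{theo}

It follows that $\Xi$ is uniformly discrete and that $Q^M(\Xi+\Xi)\subset\Xi$. Therefore
\[
\Gamma:=\bigcup_{n\ge0}Q^{-n}\Xi
\]
is a countable group with $Q\Gamma=\Gamma$, and it contains the sets $\Lambda_i$ and $D_{ij}$. The sets $Q^n\Xi$, $n\in\Z$, form a neighborhood basis of $0$ for a group topology on $\Gamma$. This topology is Hausdorff, since $\Xi$ is discrete and $Q^{-n}\to0$. The \textit{internal space} $\mathsf{H}$ is the completion of $\Gamma$. We write $\gamma^*$ for the image of $\gamma\in\Gamma$ in $\mathsf{H}$, and $A$ for the automorphism of $\mathsf{H}$ extending $Q$.

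\begin{prop}\label{prop:scheme}
The group $\mathsf{H}$ is metrizable, locally compact and $\sigma$-compact, and $A^n\to0$ uniformly on compact sets. For every compact $K\subset\mathsf{H}$, the set $\{\gamma\in\Gamma\mid\gamma^*\in K\}$ is uniformly discrete in $\R^d$. The group $\Sigma:=\{(\gamma,\gamma^*)\mid\gamma\in\Gamma\}$ is a lattice in $\R^d\times\mathsf{H}$.
\end{prop}

\begin{proof}
Let $n\ge0$. Each vector of $\Xi$ is at bounded Euclidean distance from a vector of $Q^n\Xi$. The difference lies in the uniformly discrete set $Q^{-M}\Xi$, so it takes finitely many values. Thus $\Xi$ is covered by finitely many translates of $Q^n\Xi$, and the closure $K_0$ of $\Xi^*$ is compact.

The sets $A^nK_0$ form a neighborhood basis of $0$. Their interiors exhaust $\mathsf{H}$ as $n\to-\infty$, because $\Gamma^*$ is dense and $K_0+K_0\subset A^{-M}K_0$. This proves the first sentence.

If $\gamma^*\in A^nK_0$, then $\gamma\in Q^n\Xi+Q^n\Xi\subset Q^{n-M}\Xi$. This proves the second sentence, and shows that $\Sigma$ is discrete. It is cocompact because $\Gamma^*$ is dense in $\mathsf{H}$ and $\Xi$ is relatively dense in $\R^d$.
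\end{proof}

We shall often use that a closed subgroup $V$ with $AV=V$ has no proper open subgroup $V'$ with $AV'=V'$. This holds because $A^nv\to0$ for every $v\in V$.

\subsection{The windows}

The \textit{window} $W_i$ is the closure of $\Lambda_i^*$ in $\mathsf{H}$. It is compact, and \eqref{eq:lambda} gives
\begin{equation}\label{eq:ifs}
W_i=\bigcup_j\,\bigl(A^nW_j+(D^n_{ij})^*\bigr).
\end{equation}

\begin{lem}\label{lem:window}
Each $W_i$ is the closure of its interior. If $\gamma\in\Gamma$ and $\gamma^*\in\Int W_i$, then $\gamma\in\Lambda_i$.
\end{lem}

\begin{proof}
Call $t\in\Lambda_i$ \textit{inner} if $t+Q^k\Xi\subset\Lambda_i$ for some $k$. If $t$ is inner in $\Lambda_j$ and $\delta\in D^n_{ij}$, then $Q^nt+\delta$ is inner in $\Lambda_i$. By Theorem \ref{theo:lee} and primitivity, each $\Lambda_j$ has an inner point $\xi_j$. Any point of $\Lambda_i$ can be written $Q^nt+\delta$ with $t\in\Lambda_j$ and $\delta\in D^n_{ij}$, and it differs from the inner point $Q^n\xi_j+\delta$ by an element of $Q^n\Xi$. So the inner points are dense in $\Lambda_i$ for the topology of $\Gamma$. Consequently there is an open set $O_i$ of $\mathsf{H}$, contained and dense in $W_i$, such that $\gamma^*\in O_i$ implies $\gamma\in\Lambda_i$. This gives the first claim.

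Suppose that $\gamma^*\in\Int W_i$ and $\gamma\notin\Lambda_i$. The interior of $\tau_i+\gamma$ meets the interior of some different tile $\tau_j+\gamma'$ of $\T$. The open set $\Int W_i-\gamma^*$ contains $0$, which belongs to $W_j-\gamma'^*$. It therefore meets $O_j-\gamma'^*$, and so does its dense open subset $O_i-\gamma^*$. Choose $\alpha\in\Gamma$ with $\alpha^*$ in this last intersection. Then $\tau_i+\gamma+\alpha$ and $\tau_j+\gamma'+\alpha$ are distinct overlapping tiles of $\T$, which is impossible.
\end{proof}

\begin{rem}\label{rem:unique}
These windows are the ones usually found in the literature. Consider a cut and project scheme with group $\Gamma'=Q\Gamma'$, in which $Q$ extends to a contracting automorphism of the internal space $\mathsf{H}'$. Suppose that a translate of each $\Lambda_i$ lies between the projection sets of $\Int W_i'$ and of $W_i'$, where $W'_i$ is compact and is the closure of its interior. Then $\Xi$ is relatively compact in $\mathsf{H}'$ and contains all points of $\Gamma'$ near $0$. So the sets $Q^n\Xi$ exhaust $\Gamma'$ and form a neighborhood basis of $0$ in it. Hence $\Gamma'=\Gamma$, $\mathsf{H}'=\mathsf{H}$, and $W'_i$ is a translate of $W_i$.
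\end{rem}

\subsection{Germs and arrays}

We handle the windows together, as the tuple $W=(W_1,\dots,W_m)$. Translations and $A$ act on tuples componentwise. We write ``$P=P'$ on $U$'' when $P_i\cap U=P'_i\cap U$ for all $i$.

\begin{de}
The \textit{germ} of a tuple $P$ at $x\in\mathsf{H}$ is the class of $P-x$, where two tuples are identified if they are equal on some neighborhood of $0$.
\end{de}

Given $t_1,\dots,t_N\in\mathsf{H}$, the \textit{array} of $P$ at $x$ is the family $(\mathbf{1}_{P_i}(x+t_l))_{i,l}$. Let $s_P(N;K)$ be the largest number of different arrays obtained as $x$ runs over $K$, for any choice of $t_1,\dots,t_N\in K$. We put $s_P(N):=s_P(N;\mathsf{H})$.

\begin{lem}\label{lem:arrays}
Let $K$ be the closure of $(Q^{-1}\Xi)^*$. For every $R$ there is an integer $c$ such that $p_R(N)\le s_W(cN;K)$ for all $N$.
\end{lem}

\begin{proof}
Let $F$ have $N$ elements. The patches to be counted are those of the tilings $\T-\alpha$, where $\alpha$ is a control point of $\T$. The control points of such a tiling lie in the uniformly discrete set $Q^{-1}\Xi$. Hence there is a set $F'\subset Q^{-1}\Xi$ of at most $cN$ points, independent of $\alpha$, such that the patch is determined by which of the relations $\alpha+\gamma\in\Lambda_i$, $\gamma\in F'$, hold.

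Fix $\alpha$. For $n$ large, the patch in question and a tile with control point $\alpha$ lie well inside $\sigma^n(\tau_1)$. We obtain the same patch on replacing $\alpha$ by the control point $\alpha'=\alpha+Q^nt$, for any $t\in\Lambda_1$. The points $\alpha'^*$ are dense in $\alpha^*+A^nW_1$, which has nonempty interior, while the boundaries $\partial W_i$ are closed and nowhere dense. So we can choose $t$ such that no point $\alpha'^*+\gamma^*$ with $\gamma\in F'$ lies on a boundary. By Lemma \ref{lem:window}, the patch is then determined by the array of $W$ at $\alpha'^*\in K$ for the points of $F'^*\subset K$.
\end{proof}

\section{Windows with infinitely many germs}\label{s:links}

Fix an open, symmetric, relatively compact neighborhood $U_0$ of $0$ in $\mathsf{H}$, and put $U_n:=A^nU_0$ for $n\in\Z$. Replacing $\sigma$ by a power changes neither $\T$, nor $\mathsf{H}$, nor $W$. We may therefore assume that
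\begin{equation}\label{eq:four}
U_{n+1}+U_{n+1}+U_{n+1}+U_{n+1}\subset U_n ,
\end{equation}
and this remains true for all further powers. Let $C:=\bigcup_iW_i$.

\subsection{Local pictures}

\begin{lem}\label{lem:pictures}
There are $r>0$ and a finite family $\mathcal{P}$ of tuples, whose components are finite unions of translates of windows, with the following property. For all $n\ge1$ and $x\in C$ there are $P\in\mathcal{P}$, $z\in C$ and $\gamma\in\Gamma\cap B_r$ such that
\[
A^{-n}x=z+\gamma^*\qquad\text{and}\qquad A^{-n}(W-x)=P-z\ \text{ on }U_{-1}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:ifs}, the set $A^{-n}W_i$ is the union of the pieces $W_j+\beta^*$ with $\beta\in Q^{-n}D^n_{ij}$. Each such $\beta$ is a sum $\sum_{k=1}^nQ^{-k}\delta_k$ with $\delta_k\in\bigcup_{i,j} D_{ij}$. It therefore lies in a ball $B_r$ independent of $n$.

The point $y=A^{-n}x$ lies in one of the pieces, say $W_j+\gamma^*$. Put $z=y-\gamma^*$. Let $P_i+\gamma^*$ be the union of the pieces of $A^{-n}W_i$ that meet $y+U_{-1}$. For such a piece, $|\beta-\gamma|\le2r$ and $(\beta-\gamma)^*$ lies in the compact set $C-C+\overline{U_{-1}}$. By Proposition \ref{prop:scheme} there are finitely many possible vectors $\beta-\gamma$, hence finitely many possible tuples $P$.
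\end{proof}

\begin{de}
The point $x$ is \textit{$n$-linked} to $x'$ if there are $h\in U_{n+1}$ and $\gamma\in\Gamma\cap B_{2r}$ such that
\[
W-x'=W-(x+h)\ \text{ on }U_n\qquad\text{and}\qquad x'=x+h+A^n\gamma^*.
\]
\end{de}

\begin{lem}\label{lem:classes}
There is an integer $\kappa$ such that, for each $n\ge1$, the set $C$ splits into at most $\kappa$ classes, any point of a class being $n$-linked to any other.
\end{lem}

\begin{proof}
Partition $C$ into finitely many sets $Z$ with $Z-Z\subset U_1$. For each $x\in C$ choose $P,z,\gamma$ as in Lemma \ref{lem:pictures}, and classify $x$ by the tuple $P$ and by the set $Z$ containing $z$.

Let $x,x'$ be in one class, and put $h=A^n(z'-z)\in U_{n+1}$. For $u\in U_0$ we have $u+z'-z\in U_{-1}$, so
\[
u\in A^{-n}(W_i-x')\iff u+z'\in P_i\iff u+z'-z\in A^{-n}(W_i-x).
\]
This is the first condition. The second one reads $x'-x=h+A^n(\gamma'-\gamma)^*$.
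\end{proof}

\subsection{A dichotomy}

\begin{prop}\label{prop:wild}
If $W$ has infinitely many germs, then it has $\mathfrak{c}$ germs and the system $(\X,\R^d)$ is not tame.
\end{prop}

\begin{proof}
All points outside $C$ have the same germ, so we can choose $\kappa+1$ points of $C$ with different germs. By Lemma \ref{lem:classes}, two of them, $x$ and $x'$, lie in a common class for infinitely many $n$.

For some $i$ the sets $W_i-x$ and $W_i-x'$ differ in every neighborhood of $0$. Both are closures of their interiors. So, after exchanging $x$ and $x'$ if necessary, the open set
\[
\Omega:=(\Int W_i-x)\setminus(W_i-x')
\]
meets every neighborhood of $0$. We can then choose inductively levels $n_1<n_2<\cdots$ at which $x$ is linked to $x'$, and nonempty open sets $O_l$, such that
\begin{equation}\label{eq:switch}
O_l\subset U_{n_l+1}\qquad\text{and}\qquad O_l+U_{n_{l+1}}\subset\Omega .
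\end{equation}
Let $h_l\in U_{n_l+1}$ be the vector of the link at level $n_l$.

Fix $\omega\in\{0,1\}^L$. Say that a point $w$ is \textit{correct at $l$} if $w+O_l\subset W_i$ in the case $\omega_l=0$, and if $w+O_l$ is disjoint from $W_i$ in the case $\omega_l=1$. We construct, for $k=L+1,L,\dots,1$, a vector $e_k\in U_{n_k+1}+U_{n_k+1}$ such that $x+e_k$ is correct at every $l$ with $k\le l\le L$. We start with $e_{L+1}=0$. Suppose that $e=e_{k+1}$ is known, and note that $e\in U_{n_{k+1}}\subset U_{n_k+1}$.

If $\omega_k=0$, then $x+e$ is correct at $k$ by \eqref{eq:switch}, and we take $e_k=e$.

If $\omega_k=1$, put $u=e-h_{k+1}$. By \eqref{eq:four}, the vector $u$ and the sets $u+O_l$ with $l>k$ lie in $U_{n_{k+1}}$. The link at level $n_{k+1}$ shows that $x'+u$ is correct at each $l>k$, because $x+h_{k+1}+u=x+e$ is. It is also correct at $k$, by \eqref{eq:switch}. Now $u+O_l\subset U_{n_k}$ for all $l\ge k$. The link at level $n_k$ then shows that $x+h_k+u$ is correct at each $l\ge k$. We take $e_k=h_k+u$.

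We have thus found, for every finite word $\omega$, a point of $x+U_0$ which is correct at all its indices.

Let now $\omega$ be an infinite word, and let $w_\omega$ be a limit point of the points found for its prefixes. Since the sets $O_l$ are open, $w_\omega$ is correct at every $l$. The sets $O_l$ shrink to $0$, so two words that differ infinitely often give points with different germs. Hence there are $\mathfrak{c}$ germs.

Finally, choose $t_l\in\Gamma$ with $t_l^*\in O_l$. For each finite word $\omega$, the density of $\Gamma^*$ gives $\alpha\in\Gamma$ with $\alpha^*\in x+U_0$ such that $(\alpha+t_l)^*\in\Int W_i$ when $\omega_l=0$, and $(\alpha+t_l)^*\notin W_i$ when $\omega_l=1$. By Lemma \ref{lem:window}, $\alpha+t_l\in\Lambda_i$ exactly when $\omega_l=0$. By Proposition \ref{prop:scheme}, all these points $\alpha+t_l$ lie together with $\Lambda_i$ in one uniformly discrete set, of separation $\eta>0$ say. So $\{t_l\}$ is an infinite independence set for the disjoint closed sets
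\[
X_0=\{T\mid\tau_i\in T\},\qquad X_1=\{T\mid\tau_i+s\notin T\text{ whenever }|s|<\eta\},
\]
the word $\omega$ being realized by $\T-\alpha$.
\end{proof}

\section{Windows with finitely many germs}\label{s:cones}

In this section $W$ has finitely many germs.

\subsection{Tangent cones}

A \textit{cone} is an $m$-tuple $G$ of closed subsets of $\mathsf{H}$ with $AG=G$. Two cones that are equal near $0$ are equal.

\begin{lem}\label{lem:tangent}
After replacing $\sigma$ by a power, for each $x\in\mathsf{H}$ the tuple $W-x$ is equal near $0$ to a cone $W[x]$. The set $\mathfrak{C}$ of these cones is finite. If $G\in\mathfrak{C}$ and $y\in\mathsf{H}$, then $G-y$ is equal near $0$ to a cone $G[y]\in\mathfrak{C}$, and $G[Ay]=G[y]$.
\end{lem}

\begin{proof}
The germ of a tuple $P\in\mathcal{P}$ at a point is determined by the germs of $W$ at finitely many translates of this point. So the tuples of $\mathcal{P}$ have finitely many germs in all. By Lemma \ref{lem:pictures}, each germ of $W$ at a point of $C$ has a finite orbit under $A^{-1}$. Since $A$ acts bijectively on germs, some power of $A$ fixes all the germs of $W$. We pass to this power.

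Given $x$, there is now $k$ such that, for $u\in U_k$, we have $u\in W_i-x$ if and only if $Au\in W_i-x$. Let $G_i$ be the set of $u\in\mathsf{H}$ with $A^nu\in W_i-x$ for all large $n$. This defines a cone $G$ equal to $W-x$ on $U_k$.

Let $y\in\mathsf{H}$, and take $n$ with $A^ny\in U_k$. Near $0$, the tuple $G-A^ny$ is equal to $W[x+A^ny]$. As this cone is invariant, $G-y=A^{-n}(G-A^ny)$ is also equal to it near $0$. The identity $G-Ay=A(G-y)$ gives the last assertion.
\end{proof}

The \textit{apex group} of $G\in\mathfrak{C}$ is
\[
V(G):=\{v\in\mathsf{H}\mid G+v=G\}.
\]
It is a closed subgroup with $AV(G)=V(G)$. It is different from $\mathsf{H}$ exactly when $G$ is the cone at a point of $\partial W:=\bigcup_i\partial W_i$. For a polytope, it is the direction of the corresponding face.

\subsection{The order on cones}

The next lemma says that a cone cannot contain a small copy of itself away from its apex.

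\begin{lem}\label{lem:apex}
For $G\in\mathfrak{C}$ and $y\in\mathsf{H}$, we have $G[y]=G$ if and only if $y\in V(G)$.
\end{lem}

\begin{proof}
We first record a remark on limits. Let $P,P'$ be tuples of closed sets and let $O$ be open. If $P-s_L=P'$ on $O$ for a sequence $s_L\to s$, then $P-s=P'$ on $O$. Indeed, if $u\in O\cap P'_i$, then $u+s_L\in P_i$, so $u+s\in P_i$. If $u\in O$ and $u+s\in P_i$, then $u+s-s_L\in P'_i$ for large $L$, so $u\in P_i'$.

The ``if'' part of the lemma is clear. Suppose that $G-y=G$ on $U_{k-1}$. For $L\ge1$ put
\[
c_L:=\sum_{j\ge0}A^{jL}y,\qquad s_L:=A^Lc_L=c_L-y .
\]
By \eqref{eq:four} the series converges, and $s_L\to0$ as $L\to\infty$. Take $L$ so large that $s_L\in U_k$. Then, on $U_k$,
\[
G-c_L=(G-y)-s_L=G-s_L=A^L(G-c_L).
\]
So for $u\in U_k$, the membership of $A^{jL}u$ in the components of $G-c_L$ does not depend on $j\ge0$. Taking $j$ large, we see that $G-c_L=G[c_L]$ on the whole of $U_k$. Hence $G-s_L=G[c_L]$ on $U_k$.

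Since $\mathfrak{C}$ is finite, $G[c_L]$ is a fixed cone $G'$ for infinitely many $L$. The remark gives $G=G'$ on $U_k$. For these $L$ we therefore have $G-s_L=G$ on $U_k$. Applying $A^{-L}$, we get $G-c_L=G$ on $U_{k-L}$. These sets exhaust $\mathsf{H}$ and $c_L\to y$, so the remark gives $G-y=G$.
\end{proof}

For $G,G'\in\mathfrak{C}$, we write $G'\prec G$ if $G'=G[y]$ for some $y\notin V(G)$. This is the analogue of the order on the face semigroup in \cite{Auj}.

\begin{lem}\label{lem:order}
The relation $\prec$ is a strict partial order. If $V=V(G)\neq\mathsf{H}$, there is an integer $c\ge1$ with the following property: whenever $y\notin V+U_n$, the tuple $G-y$ is equal on $U_{n+c}$ to a translate of some cone $G'\prec G$.
\end{lem}

\begin{proof}
The relation is irreflexive by Lemma \ref{lem:apex}. Let $G'=G[y]$ with $y\notin V(G)$, and let $G''=G'[y']$. For large $n$ we have $G[y+A^ny']=G'[A^ny']=G''$, and $y+A^ny'\notin V(G)$ because $V(G)$ is closed. This proves transitivity.

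The compact set $Y=\overline{U_{-1}}\setminus(V+U_0)$ is disjoint from $V$. Each $y_0\in Y$ has a neighborhood on which $G$ is equal to $G[y_0]+y_0$, and $G[y_0]\prec G$. By compactness there is $c\ge1$ such that, for all $y\in Y$, the tuple $G-y$ is equal on $U_c$ to a translate of a lower cone.

If $y\notin V+U_n$, there is $k\le n$ such that $y$ lies in $V+U_{k-1}$ but not in $V+U_k$. Then $y\in V+A^kY$. Using the invariance of $G$ under $V$ and $A$, we obtain the required equality on $U_{k+c}$, which contains $U_{n+c}$.
\end{proof}

\subsection{Counting arrays}

We use the following observation. Suppose that, as $x$ runs over some set, each of $N$ columns of an array has the form $(\mathbf{1}_{G_i}(x+z))_i$, where $G\in\mathfrak{C}'\subset\mathfrak{C}$ and $z\in\mathsf{H}$ depend on the column but not on $x$. Grouping the columns according to $G$, we see that
\begin{equation}\label{eq:product}
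\text{the number of arrays is at most }\prod_{G\in\mathfrak{C}'}s_G(N).
\end{equation}

\begin{prop}\label{prop:count}
For each $G\in\mathfrak{C}$, the function $s_G$ is bounded by a polynomial. The same holds for $s_W(\,\cdot\,;K)$, for every compact $K\subset\mathsf{H}$.
\end{prop}

\begin{proof}
We argue by induction along $\prec$. If $V=V(G)$ is equal to $\mathsf{H}$, then $s_G=1$. Otherwise let $c$ be given by Lemma \ref{lem:order}, and put $q(N):=\prod_{G'\prec G}s_{G'}(N)$. This function is polynomially bounded by the inductive hypothesis. Define
\[
\nu(y):=\sup\{n\mid y\in V+U_n\}\in\Z\cup\{\infty\},
\]
which is infinite exactly on $V$.

Let $t_1,\dots,t_N$ be given. We sort the points $x$ into $N$ groups, according to an index $l$ that maximizes $\nu(x+t_l)$, and we count the arrays in one group. After a translation we may assume that this $t_l$ is $0$, so that
\[
\nu(x+t_l)\le\nu(x)\qquad\text{for all }l.
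\]
Put $n=\nu(x)$ and $a_l=\nu(t_l)$. Adding elements of $V$ to $x$ or to the $t_l$ changes neither $\nu$ nor the array. So we may assume that $x\in U_n$ and $t_l\in U_{a_l}$, with the convention $U_\infty=\{0\}$. The value $n=\infty$ gives a single array. For finite $n$ there are two cases.

\smallskip
\textit{Case 1: $|n-a_l|\le c$ for some $l$.} This concerns at most $(2c+1)N$ values of $n$. Fix one of them, and cover $U_n$ by $c'$ translates of $U_{n+c+2}$. The number $c'$ can be chosen independently of $n$. If $x_0$ and $x$ are two of our points in the same translate, then $x-x_0\in U_{n+c+1}$. Moreover $x_0+t_l\notin V+U_{n+1}$ for all $l$. Applying Lemma \ref{lem:order} at the points $x_0+t_l$, and then \eqref{eq:product}, we find at most $q(N)$ arrays for each translate.

\smallskip
\textit{Case 2: each index is either \emph{far}, meaning $a_l\le n-c-1$, or \emph{near}, meaning $a_l\ge n+c+1$.} There are at most $N+1$ possible sets of near indices. Fix one of them.

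For a far index we have $t_l\notin V+U_{a_l+1}$ and $x\in U_{a_l+1+c}$. Applying Lemma \ref{lem:order} at $t_l$, and then \eqref{eq:product}, we see that the far columns take at most $q(N)$ joint values.

For the near indices we have $x\notin V+U_{n+1}$ and $t_l\in U_{n+1+c}$. By Lemma \ref{lem:order} applied at $x$, the near columns form an array, for the same points $t_l$, of a single cone $G'\prec G$. So they take at most $|\mathfrak{C}|\,q(N)$ joint values.

\smallskip
Altogether,
\[
s_G(N)\le N\Bigl(1+c'(2c+1)N\,q(N)+(N+1)\,|\mathfrak{C}|\,q(N)^2\Bigr),
\]
which completes the induction.

Let now $K$ be compact. There is $k$ such that, for each $y\in K+K$, the tuple $W-y$ is equal on $U_k$ to a translate of a cone of $\mathfrak{C}$. Cover $K$ by finitely many translates of $U_{k+1}$. As $x$ runs over the points of $K$ in one of them, \eqref{eq:product} bounds the number of arrays of $W$ by $\prod_{G\in\mathfrak{C}}s_G(N)$.
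\end{proof}

\section{The main result and its consequences}\label{s:main}

\subsection{The main result}

\begin{theo}\label{theo:main}
For a self-affine hull $\X$ of tilings of $\R^d$, the following assertions are equivalent:
\begin{enumerate}
\item The system $(\X,\R^d)$ is tame.
\item The system $(\X,\R^d)$ is null.
\item The hull has polynomial pattern growth.
\item The spectrum is pure point and the windows have finitely many germs.
\item The spectrum is pure point and the windows have fewer than $\mathfrak{c}$ germs.
\end{enumerate}
\end{theo}

\begin{proof}
A tame hull has pure point spectrum by Theorem \ref{theo:known}, so Proposition \ref{prop:wild} gives (1)$\Rightarrow$(4). The same proposition gives (4)$\Leftrightarrow$(5). Proposition \ref{prop:count} and Lemma \ref{lem:arrays} give (4)$\Rightarrow$(3). Lemma \ref{lem:null} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is immediate.
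\end{proof}

\subsection{The boundary of a tame window}

For an almost canonical window, the singular points form finitely many orbits of hyperplanes under $\Gamma^*$. A similar structure is present in every tame self-affine hull.

\begin{prop}\label{prop:boundary}
Let $\X$ be tame, let $G$ be the cone at a point of $\partial W$, and put $V=V(G)$.
\begin{enumerate}
\item The points with cone $G$ lie in finitely many cosets of $V+\Gamma^*$.
\item There is a proper linear subspace $E\subset\R^d$ such that $V$ is the closure of $(\Gamma\cap E)^*$ and $\Sigma\cap(E\times V)$ is cocompact in $E\times V$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $W-x$ and $W-x'$ are both equal to $G$ on $U_{n-1}$, and that $x$ is $n$-linked to $x'$ by $h$ and $\gamma$. Then $G=G-h$ on $U_n$, so Lemma \ref{lem:apex} gives
\begin{equation}\label{eq:inV}
x'-x=h+A^n\gamma^*\qquad\text{with }h\in V\cap U_{n+1},\quad |\gamma|\le2r .
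\end{equation}
Given $\kappa+1$ points with cone $G$, we apply this with $n$ large. By Lemma \ref{lem:classes}, two of them are congruent modulo $V+\Gamma^*$. This proves (1).

Let $x$ have cone $G$, and let $v_0,\dots,v_\kappa\in V$. For large $n$, the points $x+A^nv_a$ lie in $C$, and each tuple $W-(x+A^nv_a)$ is equal to $G$ on $U_{n-1}$. By Lemma \ref{lem:classes} and \eqref{eq:inV}, two of the $v_a$ differ by an element of the symmetric set $\Delta+(V\cap U_1)$, where
\[
\Delta:=\{\gamma^*\mid\gamma\in\Gamma\cap B_{2r}\}\cap V .
\]
Take a maximal family in $V$ no two members of which differ in this way. It has at most $\kappa$ members, so $V=\Delta+K$ for some compact $K\subset V$.

Put $\Gamma_V:=\{\gamma\in\Gamma\mid\gamma^*\in V\}$, and let $E$ be its linear span. Both are invariant under $Q$. Since $V=\Gamma_V^*+A^nK$ for all $n$, the group $\Gamma_V^*$ is dense in $V$. Given a point of $E\times V$, we can make its first coordinate bounded by subtracting some $(\beta,\beta^*)$ with $\beta\in\Gamma_V$. Using $\Delta$, we can then move the second coordinate into $K$, while changing the first by at most $2r$. This proves cocompactness.

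Let $\gamma\in\Gamma\cap E$. By cocompactness there are $\beta_n\in\Gamma_V$ such that $(Q^n\gamma-\beta_n,\beta_n^*)$ stays in a compact set for $n\ge0$. As $A^n\gamma^*\to0$, Proposition \ref{prop:scheme} shows that $Q^n\gamma-\beta_n$ takes finitely many values. So the sequence $A^n\gamma^*$ lies in finitely many cosets of the closed group $V$. It tends to $0$, so it eventually lies in $V$, and thus $\gamma^*\in V$. We have shown that $\Gamma\cap E=\Gamma_V$. Since $V\ne\mathsf{H}$, it follows that $E\neq\R^d$.
\end{proof}

\begin{cor}\label{cor:geometry}
Let $\X$ be a self-affine hull with pure point spectrum.
\begin{enumerate}
\item If $d=1$, then $\X$ is tame if and only if $\partial W$ is countable, if and only if $\partial W$ meets finitely many cosets of $\Gamma^*$.
\item If $\mathsf{H}$ is a Euclidean space and $\X$ is tame, then $\partial W$ is contained in countably many affine hyperplanes.
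\end{enumerate}
\end{cor}

\begin{proof}
If $d=1$ and $\X$ is tame, then $E=0$ and $V=0$ in Proposition \ref{prop:boundary}, so $\partial W$ meets finitely many cosets of $\Gamma^*$. This implies that $\partial W$ is countable. A countable boundary gives countably many germs, and hence tameness by Theorem \ref{theo:main}.

In a Euclidean space, the identity component of $V$ is an open invariant subgroup of $V$. So $V$ is a proper linear subspace, and (2) follows.
\end{proof}

\subsection{The scaling factor}

\begin{theo}\label{theo:arithmetic}
Let $\X$ be a tame self-affine hull whose expansion is the dilation by a real number $\lambda>1$. Then $\lambda$ is an integer or a quadratic algebraic unit.
\end{theo}

\begin{proof}
The map $Q$ of the previous sections is a power of the dilation. The dilation itself maps $\Xi$ into $\Xi$. It therefore preserves $\Gamma$ and extends to an automorphism $A_0$ of $\mathsf{H}$, of which $A$ is a power.

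Suppose first that $\mathsf{H}$ is totally disconnected, and let $K_0$ be a compact open subgroup. Then $K=\sum_{n\ge0}A_0^nK_0$ is in fact a finite sum. It is a compact open subgroup with $A_0K\subset K$. The group $\{\gamma\in\Gamma\mid\gamma^*\in K\}$ is uniformly discrete and contains some $Q^n\Xi$, so it is a lattice in $\R^d$. It is mapped into itself by $\lambda$, and hence $\lambda$ is an integer.

Otherwise the identity component of $\mathsf{H}$ is nontrivial. It is the product of a Euclidean space and of its maximal compact subgroup. The latter is mapped onto itself by the contraction $A$, so it is trivial. Thus $\mathsf{H}$ has a closed subgroup $\ell\cong\R$.

Every coset of $\ell$ that meets the compact set $W_1$ also meets $\partial W_1$. By Proposition \ref{prop:boundary}, the set $W_1$ is therefore covered by countably many cosets of the $\sigma$-compact groups $V(G)+\ell$, with $V(G)\ne\mathsf{H}$. By Baire's theorem one of these groups, say $V+\ell$, is open. The image of $\ell$ in $\mathsf{H}/V$ is then open and connected, so it is the identity component. Being open and invariant under $A$, it is all of $\mathsf{H}/V$. Hence $\mathsf{H}/V$ is a line or a circle. As it has a contracting automorphism, it is a line.

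Let $E$ be given by Proposition \ref{prop:boundary}, and put $e=d-\dim E\ge1$. Since $V$ is the closure of $(\Gamma\cap E)^*$, it is invariant under $A_0$. So $A_0$ acts on $\mathsf{H}/V$ by a real number $\mu$ with $|\mu|<1$. By cocompactness, $\Sigma+(E\times V)$ is closed. The image of $\Sigma$ in
\[
(\R^d/E)\times(\mathsf{H}/V)\cong\R^{e+1}
\]
is thus closed, countable and cocompact, so it is a lattice. The pair $(\lambda,A_0)$ induces an automorphism of this lattice. Therefore $(t-\lambda)^e(t-\mu)$ has integer coefficients and constant term $\pm1$. So $\lambda$ is an algebraic unit greater than $1$, whose only possible conjugate other than itself is $\mu$. It is thus quadratic.
\end{proof}

\subsection{Substitution subshifts}

A primitive substitution on a finite alphabet defines a subshift. It also defines a self-affine hull of tilings of the line, in which the lengths of the tiles form a Perron eigenvector of the substitution matrix.

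\begin{cor}\label{cor:subshift}
Consider a primitive aperiodic substitution. Suppose that it has constant length, or that all eigenvalues of its matrix other than the Perron eigenvalue have modulus less than $1$. Then its subshift is tame if and only if it is null, if and only if the associated hull is tame. In particular, an irreducible Pisot substitution with a tame aperiodic subshift has two letters and is unimodular.
\end{cor}

\begin{proof}
Up to a linear change of time, the hull is topologically conjugate to the suspension of the subshift under a constant roof. This is obvious in the first case, and is a theorem of Clark and Sadun \cite{ClSa} in the second.

Every element of the Ellis semigroup of the suspension is a pointwise limit of integer-time maps, followed by a time-$s$ map with $s\in[0,1]$. Such a limit is determined by its restriction to the subshift. By Theorem \ref{theo:known}, the suspension is thus tame whenever the subshift is. If the suspension is tame, then it is null by Theorem \ref{theo:main}. The subshift is then null, and hence tame.

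For an irreducible substitution, the degree of $\lambda$ is the number of letters. The last assertion therefore follows from Theorem \ref{theo:arithmetic}.
\end{proof}

In the constant length case, the equivalence of tameness and nullness is due to Gr\"oger and Krawczyk \cite{GrKr}.

\section{Explicit examples}\label{s:examples}

\subsection{Substitutions of the line}

The windows of the Fibonacci substitution are intervals, so its system is null. For the period doubling substitution $0\mapsto01$, $1\mapsto00$, the internal space is $\mathbb{Q}_2$ and $\partial W$ is a single point. The cone at that point separates the $2$-adic numbers of even and odd valuation. It is not polyhedral in any sense, and the system is again null.

The Tribonacci substitution $a\mapsto ab$, $b\mapsto ac$, $c\mapsto a$ is an irreducible Pisot substitution on three letters. By Corollary \ref{cor:subshift}, its subshift is not tame. The same holds for $a\mapsto aaab$, $b\mapsto aa$, whose Perron eigenvalue $(3+\sqrt{17})/2$ is not a unit.

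\subsection{The chair tiling}

In its usual block form \cite{Ro}, the chair substitution acts on unit squares of four colours:
\[
0\mapsto\begin{smallmatrix}1&0\\0&3\end{smallmatrix},\qquad
1\mapsto\begin{smallmatrix}1&2\\0&1\end{smallmatrix},\qquad
2\mapsto\begin{smallmatrix}1&2\\2&3\end{smallmatrix},\qquad
3\mapsto\begin{smallmatrix}3&2\\0&3\end{smallmatrix}.
\]
Its spectrum is pure point. The successive positions of a square inside the blocks containing it form the binary digits $(a_j,b_j)_{j\ge0}$ of a point $(a,b)\in\Z_2^2$.

Suppose that $a_j=b_j$ for $j<k$ and that $a_k\neq b_k$, where $k\ge1$. Then the ancestor of level $k$ has an odd colour, and the ancestor of level $k-1$ has colour $2a_{k-1}$. This colour is copied down to the square itself. A similar rule holds when $a_0\ne b_0$. So the colour is a locally constant function of $(a,b)$ outside the two lines $a=b$ and $a+b=-1$. By Remark \ref{rem:unique}, the windows are, up to translation, the closures in $\mathbb{Q}_2^2$ of the level sets of this function.

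The boundary of the windows thus lies in two lines. However, the point $(a+2^k,a)$ belongs to the window of colour $0$ exactly when $a_{k-1}=0$. The germ at $(a,a)$ therefore determines all but finitely many digits of $a$, and there are $\mathfrak{c}$ germs. By Theorem \ref{theo:main}, the chair tiling is not tame. This shows that in dimension $d\ge2$ a flat boundary is not sufficient for tameness.

\subsection{Euclidean internal spaces in the plane}

The Ammann--Beenker and Penrose tilings have polygonal windows, so their systems are null. Their scaling factors are quadratic units, in agreement with Theorem \ref{theo:arithmetic}.

A quadratic unit does not suffice. Baake, G\"ahler and Sadun \cite{BGS} describe the hat tilings, up to topological conjugacy, by a self-similar model set with internal space $\R^2$. They find window boundaries of Hausdorff dimension greater than $1$. Given their description, Corollary \ref{cor:geometry} shows that the system of the hat tilings is not tame.

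\end{document}
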